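\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tor}{\mathrm{tor}}
\renewcommand{\SS}{\mathsf{S}}

\title[Uniform open image over boundedly generated fields]{A uniform open image theorem over boundedly generated fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
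Im and Larsen proved that Mordell--Weil groups over a boundedly generated field $\Omega$ are virtually free. We consider what happens when the abelian variety moves in a family. For any integral local system with semisimple monodromy on a curve, we show that the adelic Galois image at a transcendental $\Omega$-point contains a subgroup of the geometric monodromy group whose index is bounded independently of the point. The fields of definition of these points have unbounded degree and gonality.

It follows that virtual freeness holds with a uniform index in one-parameter families without isotrivial factor, and for all elliptic curves over $\Omega$ with transcendental $j$-invariant. We also prove that a boundedly generated field which is not algebraic over $\Q$ is never ample.
\end{abstract}

\maketitle

\section{Introduction}

For a field $K$ and a positive integer $d$, let $K(d)\subset \bar K$ be the compositum of all extensions of $K$ of degree at most $d$. Following Im and Larsen \cite{IL}, we call $\Omega$ \emph{boundedly generated} if it is obtained from a finitely generated extension $K$ of $\Q$ by adjoining a set of algebraic elements of bounded degree. Thus $K\subset\Omega\subset K(d)$ for some $d$. We fix such a field $\Omega$, and we regard $\bar\Q$ as a subfield both of $\bar\Omega$ and of $\C$.

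By \cite[Theorem 1.1]{IL}, the group $A(\Omega)$ is virtually free for every abelian variety $A/\Omega$. The proof begins by enlarging $K$ until $A$ is defined over it, so the index it produces depends on $A$. This paper is about bounds which do not depend on $A$. Such bounds are statements about the $\Omega$-points of modular curves, and there is no Mordell theorem over $\Omega$ to appeal to: every hyperelliptic curve $y^2=f(x)$ over $K$ has infinitely many points over $K(2)$.

Let $U$ be a smooth connected curve over $\bar\Q$, and let
$$\rho\colon \pi_1(U(\C))\to \GL_n(\Z)$$
be a representation. Write $\Lambda$ for its image and $\hat\Lambda$ for the closure of $\Lambda$ in $\GL_n(\hat\Z)$. We say that $\rho$ has \emph{semisimple monodromy} if the identity component of the Zariski closure of $\Lambda$ is semisimple. By Deligne \cite[Corollaire 4.2.9]{De}, this holds for the cohomology of any smooth projective family over $U$. The representation extends to the \'etale fundamental group, so a point $u\in U(\Omega\bar\Q)$ determines, up to conjugacy, a Galois representation
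$$\rho_u\colon G_{\Omega\bar\Q}\to \pi_1^{\text{\'et}}(U)\to\hat\Lambda.$$
We call $u$ \emph{transcendental} if $u\notin U(\bar\Q)$. Our main result is the following.

\begin{thm}
\label{main}
If $\rho$ has semisimple monodromy, there exists $N$ such that
$$[\hat\Lambda:\rho_u(G_{\Omega\bar\Q})]\le N$$
for every transcendental point $u\in U(\Omega\bar\Q)$.
\end{thm}

This gives a uniform version of the theorem of Im and Larsen.

\begin{thm}
\label{free}
Let $U$ be a smooth geometrically connected curve over a number field contained in $\Omega$. Let $\cA\to U$ be an abelian scheme whose geometric generic fiber has no non-zero isogeny factor defined over $\bar\Q$. There exists $N$ such that for every transcendental $u\in U(\Omega)$, the group $\cA_u(\Omega)$ is the direct sum of a free abelian group and a group of order at most $N$.

The same conclusion holds, with $N$ depending only on $\Omega$, for all elliptic curves over $\Omega$ with transcendental $j$-invariant.
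\end{thm}

A field is \emph{ample} if every smooth curve over it which has a rational point has infinitely many. The method also proves the following result.

\begin{thm}
\label{ample}
Every smooth projective connected curve $Y/\bar\Q$ of genus at least $2$ has a connected finite \'etale cover $X$ such that
$$X(\Omega\bar\Q)=X(\bar\Q).$$
If $\Omega$ is not algebraic over $\Q$, then neither $\Omega$ nor $\Omega\bar\Q$ is ample.
\end{thm}

These theorems are related to three lines of earlier work.

\begin{enumerate}[leftmargin=10pt, labelwidth=0pt, labelsep=5pt, align=left]
\item[1.]\textbf{Gonality.} Lower bounds for the gonality of modular curves \cite{Ab,Po} bound the torsion of a non-isotrivial elliptic curve over a function field in terms of the gonality of that field. For general one-parameter families and points of bounded degree, Cadoret and Tamagawa \cite{CT} proved a uniform $\ell$-adic open image theorem, and Ellenberg, Hall, and Kowalski \cite{EHK} used expander graphs to treat large primes. Recently, Looper and Yap \cite{LY} bounded the torsion of all traceless abelian varieties over function fields of curves in characteristic zero in terms of dimension and gonality; see also \cite{GG}. These results do not apply to $\Omega$, since the finite subextensions of $\C(t)(2)$ already have unbounded gonality. Nor do our results contain them: \cite{CT} and \cite{EHK} cover algebraic points, and \cite{LY} is not restricted to one-parameter families.

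\item[2.]\textbf{Infinite extensions.} The results of Moon \cite{Moon} and of \cite{IL} concern one abelian variety at a time. Dolce and Tropeano \cite{DT} prove Mordell--Weil and Mordell theorems over the maximal abelian extension of a function field unramified outside a fixed set. In our setting the Galois group need not be solvable, and the ramification is unrestricted.

\item[3.]\textbf{Field arithmetic.} Ample fields were introduced by Pop \cite{Pop}. It is generally hard to show that a given infinite algebraic extension of a finitely generated field is not ample; see \cite[\S2.2]{BF}. Junker and Koenigsmann \cite{JK} conjecture that every infinite field with finitely generated absolute Galois group is ample, which would imply Larsen's conjecture \cite{La} on ranks over such fields. Im and Larsen settle the genus $1$ case in characteristic zero by finding points inside a field $K(d)$. Theorem~\ref{ample} shows that when $K$ is not a number field, no single $K(d)$ has enough points to serve for all pointed curves.
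\end{enumerate}

In \S2 we prove the geometric statement on which everything rests. A transcendental $\Omega$-point of $U$ gives a compact Riemann surface $Z$ with two maps: a map $u$ to the compactification of $U$, and a map $t\colon Z\to\P^1$ whose monodromy group embeds in a power of a fixed symmetric group. We show that the coset space of the image of $u_*$ in $\pi_1(U(\C))$ carries an almost invariant function with support of bounded size. In \S3 we deduce that this image contains, up to conjugacy, one of finitely many subgroups with Zariski dense monodromy, and we apply strong approximation. In \S4 we return to $\Omega$ and prove the three theorems.

The construction in \S2 runs as follows. The monodromy group of $t$ may be enormous, but a subgroup with few generators is small. We therefore cut the $t$-plane into squares, cut each square into $M^2$ smaller ones, and continue. Over the grid inside any one square, $Z$ falls into pieces of bounded degree, however many branch points the square contains. Each piece gives a function of bounded support on the coset space, and the total masses of these functions form a telescoping sum equal to $\deg u$. They fail to be invariant only on account of grid edges whose $u$-images are long. For a random grid, the total length of these edges, over all scales together, is $O(\deg u/\log M)$. So for large $M$, one of the functions is almost invariant.

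The idea of playing expansion against the existence of a map to $\P^1$ comes from \cite{Ab} and \cite{EHK}, where it is implemented through the Li--Yau inequality. That inequality loses a factor of $\deg t$, and we replace it by a length--area argument in the manner of Ahlfors \cite{Ah}. The estimate in Lemma~\ref{grid} is akin to the weak-type bounds for dyadic oscillations of Sobolev functions in \cite{RS} and \cite{CST}.

We should say plainly what is not proved here. The conjectures of Larsen and of Junker and Koenigsmann remain open in general. Also, our method uses the topology of the curve $Z$, so it says nothing about algebraic points. In particular, we do not know whether $\Q(d)$ is ample for $d\ge2$.

\section{The length--area construction}

Throughout this section, curves are regarded as Riemann surfaces.

Fix a function $\beta\colon\N\to\N$. Let $Z$ be a compact connected Riemann surface. A non-constant holomorphic map $t\colon Z\to\P^1$ is \emph{$\beta$-bounded} if, for every $r$, every subgroup of its monodromy group generated by $r$ elements has all its orbits on a general fiber of size at most $\beta(r)$. We use this in the following form: if $\Xi\subset\C$ is a finite connected graph with first Betti number $r$ which contains no branch value of $t$, then every component of $t^{-1}(\Xi)$ covers $\Xi$ with degree at most $\beta(r)$. We call $Z$ itself $\beta$-bounded if it admits such a map.

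Fix a compact connected Riemann surface $Y$, a cofinite subset $U\subset Y$, and a finite generating set $S$ of $\Pi:=\pi_1(U)$. For a subgroup $\Delta\subset\Pi$ and a finitely supported function $\varphi\colon\Delta\backslash\Pi\to\R$, put
$$\|\varphi\|=\sum_{\theta}|\varphi(\theta)|,\qquad \|\nabla\varphi\|=\sum_{s\in S}\sum_\theta|\varphi(\theta s)-\varphi(\theta)|.$$
We say that $\varphi$ is \emph{$\epsilon$-invariant} if $\|\nabla\varphi\|<\epsilon\|\varphi\|$. Such a function is non-zero, and $|\varphi|$ is again $\epsilon$-invariant.

For a non-constant holomorphic map $u\colon Z\to Y$, let $\Delta_u\subset\Pi$ be the image of $\pi_1(u^{-1}(U))$. It has finite index and is well defined up to conjugacy. The goal of this section is the following theorem.

\begin{thm}
\label{folner}
For every $\epsilon>0$ there exists $N$, depending only on $Y$, $U$, $S$, $\beta$, and $\epsilon$, with the following property. If $Z$ is $\beta$-bounded and $u\colon Z\to Y$ is non-constant, then $\Delta_u\backslash\Pi$ carries an $\epsilon$-invariant function supported on at most $N$ points.
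\end{thm}

Give $Y$ a smooth conformal metric of area $1$. If $\gamma$ is a path on a surface equipped with a map to $Y$, we write $\ell(\gamma)$ for the length of its image path in $Y$. Choose an open disk $D\subset U$ and a smooth real $2$-form $\omega$ with compact support in $D$ and $\int_Y\omega=1$.

\begin{lem}
\label{forms}
There are constants $C,\delta>0$ with the following property. Let $\Delta\subset\Pi$ have finite index, let $\Theta=\Delta\backslash\Pi$, and let $p\colon X\to Y$ be the associated compact branched cover. Then $X$ carries smooth $2$-forms $\omega_\theta$ and $1$-forms $\eta_{\theta,s}$, for $\theta\in\Theta$ and $s\in S$, and a family of open disks, called \emph{cells}, such that:
\begin{enumerate}
\item $\sum_\theta\omega_\theta=p^*\omega$ and $d\eta_{\theta,s}=\omega_{\theta s}-\omega_\theta$.
\item Every piecewise smooth path $\gamma$ in $X$ satisfies $\sum_{\theta,s}\bigl|\int_\gamma\eta_{\theta,s}\bigr|\le C\ell(\gamma)$.
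\item Each cell meets the support of at most one $\omega_\theta$.
\item A connected subset of $X$ whose image in $Y$ has diameter less than $\delta$ lies in a cell.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Pi$ act on the left on the universal cover $\tilde U$, so that $p^{-1}(U)=\Delta\backslash\tilde U$. Let $\tilde\omega$ be the lift of $\omega$ to one component of the preimage of $D$, extended by zero. For $s\in S$, the form $s_*\tilde\omega-\tilde\omega$ has compact support and integral zero. It therefore equals $d\tilde\eta_s$ for a compactly supported $1$-form $\tilde\eta_s$. These choices do not involve $\Delta$.

For $\theta=\Delta g$, define $\omega_\theta$ and $\eta_{\theta,s}$ by pushing $g_*\tilde\omega$ and $g_*\tilde\eta_s$ forward to $\Delta\backslash\tilde U$, that is, by summing over fibers. Extend them by zero to $X$. This gives (1). The sum $\sum_{s\in S}\sum_{g\in\Pi}|g_*\tilde\eta_s|$ of pointwise norms is locally finite and descends to a continuous function with compact support on $U$. Any upper bound $C$ for this function satisfies (2).

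Cover $Y$ by $D$ and finitely many other open disks, each disjoint from the support of $\omega$ and containing at most one point of $Y\smallsetminus U$. The components of their preimages in $X$ are disks, and we take these as the cells. There is one cell over $D$ for each $\theta$, and it contains the support of $\omega_\theta$. This gives (3). For (4), let $\delta$ be a Lebesgue number of the cover of $Y$.
\end{proof}

Now let $t\colon Z\to\P^1$ and $u\colon Z\to Y$ be non-constant holomorphic maps, and let $M\ge2$ be an integer. Given a closed square $Q_0\subset\C$, we divide it into $M^{2k}$ equal closed squares, which we call the \emph{squares of level $k$}. We say that $Q_0$ is \emph{admissible} if no branch value of $t$ lies on the boundary of a square of any level. In that case, an \emph{edge of level $k$} is a lift to $Z$ of a side of a square of level $k$. The length $\ell(e)$ of an edge is measured by means of $u$.

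\begin{lem}
\label{grid}
For all $R,\lambda>0$ there is an admissible square $Q_0$ containing the disk $|x|\le R$ such that
$$\sum_{\{e\,\mid\,\ell(e)\ge\lambda\}}\ell(e)\le\frac{32\deg u}{\lambda\log M},$$
where $e$ ranges over the edges of all levels.
\end{lem}

\begin{proof}
Let $h=|du/dt|$, computed with the chosen metric on $Y$ and the Euclidean metric on $\C$. This function is defined outside a finite subset of $Z$. Let $dA$ be the pullback by $t$ of Lebesgue measure. Since $u$ is conformal and $Y$ has area $1$,
\begin{equation}
\label{area}
\int_Z h^2\,dA=\deg u.
\end{equation}
For $r>0$, let $h_r$ be equal to $h$ where $h>\lambda/2r$, and to $0$ elsewhere. If an edge $e$ lies over a segment of length $r$, then the part of $e$ where $h\le\lambda/2r$ contributes at most $\lambda/2$ to $\ell(e)=\int_e h\,|dt|$. Hence
\begin{equation}
\label{truncate}
\ell(e)\ge\lambda\quad\Longrightarrow\quad\ell(e)\le2\int_e h_r\,|dt|.
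\end{equation}

Choose $v\in[0,1]$ and $w_1,w_2\in[-\frac34,-\frac14]$ independently and uniformly at random. Put $r_k=4RM^{v-k}$ and
$$Q_0=r_0\cdot\bigl([w_1,w_1+1]\times[w_2,w_2+1]\bigr).$$
This square contains the disk $|x|\le R$, and it is admissible with probability $1$. Its squares of level $k$ have side $r_k$.

If $H\ge0$ is a measurable function on $\C$, the integral of $H$ along all the lines of a uniformly translated square grid of mesh $r$ has expected value $(2/r)\int_\C H$. If $(w_1,w_2)$ ranged over $[-1,0]^2$, the grid of level $k$ would be uniformly translated, because $r_0/r_k$ is an integer. Our restriction on $(w_1,w_2)$ multiplies expected values by at most $4$. We apply this with $H$ the sum of $h_{r_k}$ over the fibers of $t$. By \eqref{truncate}, for fixed $v$, the expected contribution of level $k$ to the sum in the lemma is at most
$$\frac{16}{r_k}\int_Z h_{r_k}\,dA.$$
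As $v$ varies, the numbers $r_k$ for different $k$ sweep out non-overlapping intervals, and $dv=dr_k/(r_k\log M)$. The expected value of the whole sum is therefore at most
$$\frac{16}{\log M}\int_0^\infty\!\!\int_Z h_r\,dA\,\frac{dr}{r^2}
=\frac{16}{\log M}\int_Z h\int_{\lambda/2h}^\infty\frac{dr}{r^2}\,dA
=\frac{32}{\lambda\log M}\int_Z h^2\,dA.$$
By \eqref{area}, the required inequality holds with positive probability.
\end{proof}

We are ready to prove Theorem~\ref{folner}.

\begin{proof}
Let $C$ and $\delta$ be as in Lemma~\ref{forms}. Put $b=\beta(1)$ and $\lambda=\delta/4b$. Choose an integer $M\ge2$ with
\begin{equation}
\label{M}
\frac{2^{11}b^2C}{\delta\log M}<\epsilon.
\end{equation}
We show that $N=(M^2+1)\beta(M^2)$ has the required property.

Let $t\colon Z\to\P^1$ be $\beta$-bounded. Apply Lemma~\ref{forms} to $\Delta=\Delta_u$. The map $u$ lifts to a holomorphic map $f\colon Z\to X$. Since $t$ is a finite map of compact surfaces, the components of $t^{-1}(P)$ have uniformly small diameter when $P\subset\P^1$ has small spherical diameter. Choose $R$ so large that each component of the preimage of $\{|x|\ge R\}\cup\{\infty\}$ has $u$-image of diameter less than $\delta$. Take $Q_0$ from Lemma~\ref{grid}. Then choose $m\ge1$ so large that the same diameter condition holds over every square of level $m$.

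By a \emph{tile} we mean a component of $t^{-1}(P)$, where $P$ is either a square of level $m$ or the closure of $\P^1\smallsetminus Q_0$. The tiles cover $Z$ and have disjoint interiors. For each tile, choose a cell containing its image under $f$.

A \emph{loop of level $k$} is a component of $t^{-1}(\partial Q)$, where $Q$ is a square of level $k\le m$, oriented by lifting the counterclockwise orientation of $\partial Q$. It consists of at most $4b$ edges of level $k$. We assign cells to some of the loops. A loop of level $0$ or $m$ is a boundary component of a tile, and we assign to it the cell of that tile. To a loop $\gamma$ of intermediate level with $\ell(\gamma)<\delta$, we assign any cell containing $f(\gamma)$. The remaining loops are called \emph{long}; they satisfy $\ell(\gamma)\ge\delta$.

For each loop $\gamma$ we define a function $a_\gamma\colon\Theta\to\R$. If $\gamma$ is long, then $a_\gamma=0$. Otherwise,
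$$a_\gamma(\theta)=\int_\gamma f^*\alpha_\theta,$$
where $\alpha_\theta$ is a primitive of $\omega_\theta$ on the cell assigned to $\gamma$. As the cell is a disk, primitives exist, and the integral does not depend on which one we use. By part (3) of Lemma~\ref{forms}, $a_\gamma$ is supported on at most one point. By parts (1) and (2),
\begin{equation}
\label{defect}
\sum_{\theta,s}\Bigl|a_\gamma(\theta s)-a_\gamma(\theta)-\int_\gamma f^*\eta_{\theta,s}\Bigr|\le
\begin{cases}C\ell(\gamma)&\text{if $\gamma$ is long,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}

Let $Q$ be a square of level $k<m$, and let $\Xi_Q$ be the union of the boundaries of the $M^2$ squares of level $k+1$ inside $Q$. This is a connected graph with first Betti number $M^2$. A \emph{cluster} is a component $\kappa$ of $t^{-1}(\Xi_Q)$, for some such $Q$; we regard $Q$ as part of the data of $\kappa$. Let $O(\kappa)$ be the set of loops over $\partial Q$ which lie in $\kappa$. Let $I(\kappa)$ be the set of loops over the boundaries of the $M^2$ smaller squares which lie in $\kappa$. Define
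$$\varphi_\kappa=\sum_{\gamma\in I(\kappa)}a_\gamma-\sum_{\gamma\in O(\kappa)}a_\gamma.$$
Since $\kappa\to\Xi_Q$ has degree at most $\beta(M^2)$, there are at most $N$ terms, so $\varphi_\kappa$ is supported on at most $N$ points. We now compare $\sum_\kappa\|\varphi_\kappa\|$ with $\sum_\kappa\|\nabla\varphi_\kappa\|$.

Each loop of positive level belongs to exactly one set $I(\kappa)$, and each loop of level less than $m$ belongs to exactly one set $O(\kappa)$. Hence
$$\sum_\kappa\varphi_\kappa=\sum_{\gamma\text{ of level }m}a_\gamma-\sum_{\gamma\text{ of level }0}a_\gamma.$$
The loops of level $m$, together with the reversed loops of level $0$, are precisely the oriented boundary components of the tiles. By Stokes' theorem on each tile, the value of the right hand side at $\theta$ is $\int_Zf^*\omega_\theta$. Summing over $\theta$ gives $\int_Zu^*\omega=\deg u$. Therefore,
\begin{equation}
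\label{mass}
\sum_\kappa\|\varphi_\kappa\|\ge\deg u.
\end{equation}

On the other hand, the boundaries of the $M^2$ smaller squares add up to $\partial Q$ as $1$-chains on $\Xi_Q$. Lifting this relation to $\kappa$, we obtain $\sum_{I(\kappa)}\gamma=\sum_{O(\kappa)}\gamma$. The integrals of $f^*\eta_{\theta,s}$ in \eqref{defect} therefore cancel when we form $\varphi_\kappa$, and
$$\|\nabla\varphi_\kappa\|\le C\sum_{\substack{\gamma\in I(\kappa)\cup O(\kappa)\\ \gamma\text{ long}}}\ell(\gamma).$$
A long loop $\gamma$ of level $k$ contains an edge $e$ of level $k$ with $\ell(e)\ge\ell(\gamma)/4b\ge\lambda$. Each edge lies on at most two loops of its level, and each loop occurs for at most two clusters. By Lemma~\ref{grid} and \eqref{M},
$$\sum_\kappa\|\nabla\varphi_\kappa\|\le16bC\sum_{\{e\,\mid\,\ell(e)\ge\lambda\}}\ell(e)\le\frac{2^{11}b^2C}{\delta\log M}\deg u<\epsilon\deg u.$$
Comparing this with \eqref{mass}, we see that some $\varphi_\kappa$ is $\epsilon$-invariant.
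\end{proof}

\section{Furstenberg's lemma and strong approximation}

Here we pass from almost invariant functions to open subgroups. We keep the notation of \S2 and measure word length in $\Pi$ with respect to $S\cup S^{-1}$. The first step uses the bound on the support to reduce to finitely many subgroups.

\begin{lem}
\label{short}
Suppose $\Delta\backslash\Pi$ carries an $\epsilon$-invariant function supported on at most $N$ points. Then some conjugate of $\Delta$ contains a subgroup $\Delta_0$, generated by elements of length at most $2N$, such that $\Delta_0\backslash\Pi$ carries an $\epsilon$-invariant function.
\end{lem}

\begin{proof}
Let $F$ be the support of the given function $\varphi$. We make $F$ into a graph by joining $\theta$ to $\theta s$ whenever $s\in S$ and both lie in $F$. Both $\|\varphi\|$ and $\|\nabla\varphi\|$ are additive over the restrictions of $\varphi$ to the components of this graph, so we may assume that $F$ is connected. After conjugating $\Delta$, we may also assume that $F$ contains the trivial coset. Then each $\theta\in F$ has a representative $g_\theta$ of length less than $N$.

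Let $\Delta_0\subset\Delta$ be generated by the elements $g_\theta s g_{\theta s}^{-1}$, where $s\in S$ and $\theta,\theta s\in F$. Let $F_0=\{\Delta_0g_\theta\mid\theta\in F\}$. The projection $\Delta_0\backslash\Pi\to\Delta\backslash\Pi$ maps $F_0$ bijectively to $F$. For $\theta,\theta'\in F$ and $s\in S$, we have $\Delta_0g_\theta s=\Delta_0g_{\theta'}$ if and only if $\theta s=\theta'$. Transporting $\varphi$ to $F_0$ and extending by zero therefore changes neither $\|\varphi\|$ nor $\|\nabla\varphi\|$.
\end{proof}

Let $\rho\colon\Pi\to\GL_n(\Z)$ be a representation with image $\Lambda$, and let $G/\Q$ be the Zariski closure of $\Lambda$. The next lemma is of a well-known kind, and much stronger statements can be found in \cite{BB}. We include a proof by Furstenberg's method \cite{Fu}.

\begin{lem}
\label{dense}
Suppose $G$ is connected and semisimple. There exists $\epsilon>0$ such that whenever $\Delta\backslash\Pi$ carries an $\epsilon$-invariant function, $\rho(\Delta)$ is Zariski dense in $G$.
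\end{lem}

\begin{proof}
Let $\g$ be the Lie algebra of $G$ over $\Q$. The group $\Lambda$ preserves the lattice $\g\cap M_n(\Z)$, and hence a lattice in
$$W:=\bigoplus_{i\ge0}{\textstyle\bigwedge^i}\g\ \oplus\ \Sym^2\g^*.$$
Decompose $W$ into irreducible representations of $G$ over $\Q$, and let $W_1,\ldots,W_q$ be the non-trivial summands. As $G$ is connected, $\Lambda$ has infinite image in each $\GL(W_j)$. This image preserves a lattice, so it is unbounded. Choose an irreducible quotient $V_j$ of $W_j\otimes\C$ on which $\Lambda$ has unbounded image. The kernel of $W_j\to V_j$ is a proper $\Lambda$-stable $\Q$-subspace, so it is zero.

We claim that if $\rho(\Delta)$ is not dense, then it fixes a point of some $\P(V_j)$. By the preceding paragraph, it is enough to find a vector of $W$ which is not fixed by $G$ and spans a $\rho(\Delta)$-stable line. Let $\h\subsetneq\g$ be the Lie algebra of the Zariski closure of $\rho(\Delta)$. If $\h$ is not an ideal, take a generator of $\bigwedge^{\dim\h}\h$. If $\h$ is an ideal, then $\rho(\Delta)$ acts on $\g/\h$ through a finite group, so it fixes a positive definite rational quadratic form on $\g/\h$. We take this form, regarded as an element of $\Sym^2\g^*$. If $G$ fixed it, then $\Lambda$ would act on $\g/\h$ through a finite group, so $G$ would act trivially, contrary to $[\g,\g]=\g$. This proves the claim.

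Suppose the lemma is false. Then there are subgroups $\Delta_i$ with non-dense image, and functions $\varphi_i\ge0$ on $\Delta_i\backslash\Pi$ with $\|\varphi_i\|=1$ and $\|\nabla\varphi_i\|\to0$. Passing to a subsequence, we may assume that $\rho(\Delta_i)$ fixes a point $x_i\in\P(V)$, where $V=V_j$ is independent of $i$. The probability measure giving mass $\varphi_i(\Delta_ig)$ to $\rho(g)^{-1}x_i$, summed over cosets, is moved by at most $\|\nabla\varphi_i\|$ in norm by each element of $\rho(S)$. A weak limit of these measures is a $\Lambda$-invariant probability measure $\mu$ on $\P(V)$.

Choose $g_i\in\Lambda$ whose norms on $V$ tend to infinity. They have determinant $1$ on $V$, so after passing to a subsequence, $g_i/\|g_i\|$ converges to a non-zero singular endomorphism $T$, and $g_i\ker T$ converges to a proper subspace $L$. Write $\mu=\mu'+\mu''$, where $\mu'$ is the restriction of $\mu$ to $\P(\ker T)$. Any limit of $g_i\mu'$ is supported on $\P(L)$, and $g_i\mu''$ converges to a measure supported on $\P(TV)$. Thus the support of $\mu$ lies in a union of two proper linear subspaces. Its Zariski closure is $G$-stable, and since $G$ is connected, so is each irreducible component. The span of such a component is a proper non-zero subrepresentation of $V$, which is impossible.
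\end{proof}

We need the strong approximation theorem in the following form \cite[Theorem 5.4]{No} (see also \cite{We}): if $\tilde G\subset\GL_r$ is a connected, simply connected, semisimple group over $\Q$, then every finitely generated Zariski dense subgroup of $\tilde G(\Z)$ has open closure in $\tilde G(\hat\Z)$.

\begin{lem}
\label{approx}
Suppose $G$ is connected and semisimple, and let $\Lambda_0\subset\Lambda$ be finitely generated and Zariski dense in $G$. Then the closure of $\Lambda_0$ has finite index in $\hat\Lambda$.
\end{lem}

\begin{proof}
Let $\pi\colon\tilde G\to G$ be the simply connected cover, and let $\tilde\Lambda$ and $\tilde\Lambda_0$ be the preimages of $\Lambda$ and $\Lambda_0$ in $\tilde G(\Q)$. The cokernel of $\tilde G(\Q)\to G(\Q)$ embeds in the torsion abelian group $H^1(\Q,\ker\pi)$. Since $\Lambda$ and $\Lambda_0$ are finitely generated, $\pi(\tilde\Lambda)$ and $\pi(\tilde\Lambda_0)$ have finite index in them. In particular, $\tilde\Lambda_0$ is finitely generated and Zariski dense in $\tilde G$.

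The finite morphism $\pi$ induces a proper map on points over the finite adeles $\A_f$, so $\tilde\Lambda$ has compact closure in $\tilde G(\A_f)$. Hence, for any embedding $\tilde G\subset\GL_r$, the group $\tilde\Lambda_0\cap\tilde G(\Z)$ has finite index in $\tilde\Lambda_0$. By strong approximation, the closure of $\tilde\Lambda_0$ is open, so it has finite index in the closure of $\tilde\Lambda$. Applying $\pi$ gives the lemma.
\end{proof}

Combining these lemmas, we obtain the geometric form of Theorem~\ref{main}.

\begin{prop}
\label{geometric}
Suppose $\rho$ has semisimple monodromy. There exists $N$, depending only on $U$, $\rho$, and $\beta$, such that for every $\beta$-bounded $Z$ and every non-constant $u\colon Z\to Y$, the closure of $\rho(\Delta_u)$ has index at most $N$ in $\hat\Lambda$.
\end{prop}

\begin{proof}
Suppose first that $G$ is connected. Take $\epsilon$ from Lemma~\ref{dense}, and let $N_0$ be the corresponding bound in Theorem~\ref{folner}. By Lemmas~\ref{short} and~\ref{dense}, a conjugate of $\Delta_u$ contains a subgroup $\Delta_0$ which is generated by elements of length at most $2N_0$ and has Zariski dense image. There are only finitely many such subgroups $\Delta_0$. By Lemma~\ref{approx}, the closure of each $\rho(\Delta_0)$ has finite index in $\hat\Lambda$, and we take $N$ to be the largest of these indices.

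In general, let $U'\to U$ be the cover corresponding to $\rho^{-1}(G^\circ)$. Let $c$ be its degree and $Y'$ its compactification. A component $Z'$ of the normalization of $Z\times_YY'$ has degree at most $c$ over $Z$, so it is $c\beta$-bounded. The image of $\pi_1$ under $Z'\to Y$ lies in a conjugate of $\Delta_u$. The connected case, applied to $Z'\to Y'$, now gives the result.
\end{proof}

\section{Boundedly generated fields}

It remains to turn transcendental $\Omega$-points into maps from $\beta$-bounded surfaces. Choose a transcendence basis $t_1,\ldots,t_a$ of $K/\Q$, and put $K_0=\Q(t_1,\ldots,t_a)$. After multiplying $d$ by $[K:K_0]$, we have $\Omega\subset K_0(d)$. We set
$$\beta(r)=(d!)^{(d!)^r}.$$

\begin{lem}
\label{curves}
Let $Y$ be a smooth projective connected curve over $\bar\Q$, and let $u\in Y(\Omega\bar\Q)$ be transcendental. There are an algebraically closed subfield $k\subset\bar\Omega$ and smooth projective connected curves $Z_i/k$, with function fields
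$$k(Z_1)\subset k(Z_2)\subset\cdots\subset\bar\Omega,$$
such that:
\begin{enumerate}
\item $\Omega\bar\Q\subset\bigcup_ik(Z_i)$, and $\bar\Omega$ is algebraic over $k(Z_1)$.
\item $u\in Y(k(Z_1))$, and the corresponding morphisms $Z_i\to Y_k$ are non-constant.
\item For any embedding $k\to\C$, each $Z_i(\C)$ is $\beta$-bounded.
\end{enumerate}
\end{lem}

\begin{proof}
Let $k_j$ be the algebraic closure in $\bar\Omega$ of the field generated by the $t_i$ with $i\ne j$. An element of $\bigcap_jk_j$ is killed by all the derivations $\partial/\partial t_j$ of $\bar\Omega$, so it lies in $\bar\Q$. Hence $u\notin Y(k_j)$ for some $j$. Put $k=k_j$ and $F=k(t_j)$, so that $\Omega\bar\Q\subset F(d)$.

The countable field $F(d)$ is the union of an increasing sequence of finite Galois extensions of $F$, each a compositum of splitting fields of polynomials of degree at most $d$. We may assume that $u$ is defined over the first of them. Let $Z_i$ be their smooth projective models. Then (1) and (2) hold.

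The monodromy group of $t_j\colon Z_i(\C)\to\P^1$ is $\Gal(k(Z_i)/F)$, which embeds in a power of the symmetric group $\SS_d$. A subgroup with $r$ generators has at most $(d!)^r$ homomorphisms to $\SS_d$, and these separate its elements. Its order is therefore at most $\beta(r)$, which proves (3).
\end{proof}

Since $k$ is countable, it has an embedding in $\C$ over $\bar\Q$, and we always use such an embedding. We begin with the proof of Theorem~\ref{main}.

\begin{proof}
Let $Y$ be the smooth compactification of $U$, and take $N$ from Proposition~\ref{geometric}. Given $u$, apply Lemma~\ref{curves}, and let $Z_i^\circ\subset Z_i$ be the preimage of $U_k$. The restriction to $G_{k(Z_i)}$ of the representation attached to $u$ factors as
$$G_{k(Z_i)}\twoheadrightarrow\pi_1^{\text{\'et}}(Z_i^\circ)\to\pi_1^{\text{\'et}}(U)\to\hat\Lambda.$$
In characteristic zero, the \'etale fundamental group is unchanged by an extension of algebraically closed ground fields, and over $\C$ it is the completion of the topological fundamental group. By Proposition~\ref{geometric}, the image $H_i$ of $G_{k(Z_i)}$ has index at most $N$.

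The $H_i$ form a decreasing sequence of bounded index, so they are eventually constant. By compactness, their intersection is the image of $\bigcap_iG_{k(Z_i)}$. This last group is contained in $G_{\Omega\bar\Q}$, so $\rho_u(G_{\Omega\bar\Q})$ has index at most $N$.
\end{proof}

Next we deduce Theorem~\ref{free}.

\begin{proof}
Let $\rho$ be the monodromy representation on the first integral homology of the fibers of $\cA$. It has semisimple monodromy by \cite[Corollaire 4.2.9]{De}. If $g$ is the relative dimension, $\rho_u$ describes the action of $G_{\Omega\bar\Q}$ on $\cA_u(\bar\Omega)_\tor\cong(\Q/\Z)^{2g}$.

An open subgroup $H\subset\hat\Lambda$ corresponds to a finite extension $L$ of $\bar\Q(U)$, and the $H$-invariants of $(\Q/\Z)^{2g}$ form the torsion subgroup of $\cA(L)$. By hypothesis, the $L/\bar\Q$-trace of the generic fiber is zero, so this group is finite by the Lang--N\'eron theorem \cite{LN}. Since $\hat\Lambda$ is topologically finitely generated, it has only finitely many open subgroups of any given index. Theorem~\ref{main} therefore bounds $|\cA_u(\Omega)_\tor|$ independently of $u$.

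By \cite[Theorem 1.1]{IL}, $\cA_u(\Omega)$ has a free abelian subgroup of finite index. Multiplication by this index embeds $\cA_u(\Omega)/\cA_u(\Omega)_\tor$ in that subgroup. The quotient is thus free, and $\cA_u(\Omega)$ is the direct sum of a free group and its torsion subgroup.

For the last assertion, take an elliptic scheme $\cA$ over $\A^1_\Q\smallsetminus\{0,1728\}$ whose fiber at $j$ has invariant $j$. An elliptic curve $E/\Omega$ with transcendental invariant $j$ becomes isomorphic to $\cA_j$ over an extension of degree at most $2$. So $E(\Omega)_\tor$ embeds in the invariants of an open subgroup of $\hat\Lambda$ of index at most $2N$, with $N$ as in Theorem~\ref{main}, and we conclude as before.
\end{proof}

Last, we prove Theorem~\ref{ample}. The passage from the first assertion to the second uses the idea behind Fehm's theorem \cite{Fe} on subfields of ample fields.

\begin{proof}
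Take $U=Y$. The surface group $\Pi$ is not amenable, so there exists $\epsilon>0$ such that $\Pi$ itself carries no $\epsilon$-invariant function. Let $N$ be given by Theorem~\ref{folner}. As $\Pi$ is residually finite, it has a normal subgroup $\Pi'$ of finite index containing no non-trivial element of length at most $2N$. Let $X\to Y$ be the corresponding \'etale cover, which is defined over $\bar\Q$.

If $X(\Omega\bar\Q)$ contained a transcendental point, Lemma~\ref{curves} would give a non-constant map to $X(\C)$ from a $\beta$-bounded surface $Z$. For the composite $u\colon Z\to Y(\C)$, every conjugate of $\Delta_u$ lies in $\Pi'$. The subgroup $\Delta_0$ provided by Theorem~\ref{folner} and Lemma~\ref{short} would then be trivial, contrary to the choice of $\epsilon$. Thus $X(\Omega\bar\Q)=X(\bar\Q)$.

Now suppose $\tau\in\Omega$ is transcendental over $\Q$. Choose $P\in X(\bar\Q)$ and a uniformizer $x\in\bar\Q(X)$ at $P$, and let $X^\circ$ be the complement of the poles of $x$. The equation
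$$x(P_1)=\tau\,x(P_2)$$
defines a curve in $X^\circ\times X^\circ$ over $\Omega\bar\Q$, on which $(P,P)$ is a smooth rational point. At any rational point of this curve, $x(P_1)$ and $x(P_2)$ are algebraic numbers, so both must be zero. There are only finitely many such points. Hence $\Omega\bar\Q$ is not ample. Algebraic extensions of ample fields are ample \cite[Proposition 1.2]{Pop}, so $\Omega$ is not ample either.
\end{proof}

\end{document}
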